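# Inner functions as unique solutions of finite interpolation problems in $\mathbb C^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that finitely many interpolation conditions can force the holomorphic interpolant of least uniform norm to be an inner function of several variables. This happens on a $C^\infty$-dense set of strictly pseudoconvex domains, including strongly convex domains arbitrarily close to the ball. Three nodes suffice on a strongly convex domain in $\mathbb C^2$, and two on a strictly pseudoconvex one. For any nonconstant data, every pseudoconvex domain is exhausted by domains on which the solution is unique and is a multiple of an inner function. In contrast, on strongly convex domains the dual extremal measure is always singular, and we find the sharp bound for its dimension.

## 0. Introduction and statement of results.

Let $a=\{a_1,\dots,a_N\}$ be distinct points of a domain $\Omega\subset\mathbb C^n$, and let $v_1,\dots,v_N$ be complex numbers, not all equal. By a *solution* of the problem $(a,v)$ we mean a function attaining
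$$
m:=\min\{\|f\|_\infty : f\in H^\infty(\Omega),\ f(a_j)=v_j,\ 1\le j\le N\}. \tag{1}
$$

On a smoothly bounded plane domain the solution is unique, has constant modulus on the boundary, and continues analytically across it. Amar and Thomas [AT] observed that uniqueness and constant modulus both fail in the ball $\mathbb B^n$. They studied the set
$$
M(f):=\{\xi\in\partial\Omega:\ \limsup_{z\to\xi}|f(z)|=\|f\|_\infty\}
$$
and proved that its hull contains enough nodes to determine $m$. They also found a four-point problem in $\mathbb B^2$ whose only solution is $2z_1z_2$, so that $M(f)$ is a torus.

On strongly convex domains, two-point problems have a solution smooth up to the boundary [Le], and for $n\ge2$ they always have more than one solution [KZ1]. Three-point problems in the ball have rational solutions [KZ2]; their uniqueness is studied in [Pi]. In the polydisc, finite data can determine a rational function which is unimodular on the distinguished boundary [AM], [Sc]; see also [KM]. In all these cases with $n\geq 2$, some solution is smooth near most boundary points.

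We show that this regularity can fail completely, while uniqueness and constant modulus both reappear.

From now on $n\ge2$. Strictly pseudoconvex and strongly convex domains are bounded, with $C^\infty$ boundary, and $\sigma$ is surface measure. An *inner function* is a nonconstant $F\in H^\infty(\Omega)$ whose nontangential limits have modulus $1$ almost everywhere. Such functions exist by [Al], [Lø]. Their cluster set at every boundary point is the whole closed disc (see [Ru, §19.1]; the argument is local).

**Definition.** The problem $(a,v)$ is *inner* on $\Omega$ if it has exactly one solution $f$, and $f/m$ is an inner function.

For an inner problem $M(f)=\partial\Omega$, and the solution has a limit at no boundary point.

**Theorem 1.**

(i) *Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis. There are strongly convex domains, arbitrarily $C^\infty$-close to $\mathbb B^n$, on which the problem*
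$$
f(0)=0,\qquad f(\pm \mathbf e_j/2)=1/4\quad(1\le j\le n)
$$
*is inner.*

(ii) *Every strictly pseudoconvex domain is a $C^\infty$ limit of domains which carry an inner problem.*

The next result has the least possible numbers of nodes, in view of Lempert's theorem quoted above.

**Theorem 2.**

(i) *Some strongly convex domain in $\mathbb C^2$ carries an inner problem with three nodes.*

(ii) *There are strictly pseudoconvex domains $\Omega$, arbitrarily $C^1$-close to $\mathbb B^n$, with a nonempty open set of pairs $(a_1,a_2)\in\Omega\times\Omega$ for which every two-point problem is inner. For these pairs the extremal function of the Carathéodory distance is inner, and is unique up to automorphisms of $\mathbb D$.*

If the domain is only required to be close in the sense of exhaustion, the data can be arbitrary.

**Theorem 3.** *Let $(a,v)$ be any problem on a pseudoconvex domain $D$, and let $K\subset D$ be compact. Then $(a,v)$ is inner on some strictly pseudoconvex domain $\Omega$ with $K\cup a\subset\Omega\Subset D$.*

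Let $\mathcal P_a$ be the set of bounded pseudoconvex domains containing $a$. As the distance between two domains, take the Hausdorff distance of their closures plus that of their complements.

**Corollary 4.** *The space $\mathcal P_a$ is a Baire space. Given $v$, there is a residual set of domains in $\mathcal P_a$ on which the solution $f$ is unique and the least harmonic majorant of $|f|^2$ is the constant $m^2$.*

On a smooth domain, the last condition says exactly that $f/m$ is inner.

We do not know whether the ball itself carries an inner problem. We do show that $\mathbb B^2$ carries a problem whose only solution is discontinuous at a boundary point (Proposition 14).

**Dual measures**

The proof in [AT] uses a complex measure $\nu$ on $\partial\Omega$ such that
$$
\|\nu\|=1,\qquad \int g\,d\nu=\sum_j c_jg(a_j)\quad(g\in A(\Omega)),\qquad \sum_j c_jv_j=m .
$$
Call $\mu=|\nu|$ a *dual measure*. In the disc, $\mu$ is equivalent to arc length, which is why the solution is inner. That explanation is unavailable here.

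Suppose that $\Omega$ is *strictly starlike*: it contains $0$, and the radial vector field is transverse to $\partial\Omega$. For $f:\Omega\to\mathbb D$ holomorphic, put
$$
J(f):=\Big\{\xi\in\partial\Omega:\ \liminf_{t\to1^-}\frac{1-|f(t\xi)|}{1-t}<\infty\Big\}.
$$
With $\mathbf n_\xi$ the outer unit normal, define the nonisotropic balls
$$
B(\xi,r):=\{\eta\in\partial\Omega:\ |\eta-\xi|<r,\ |\langle\eta-\xi,\mathbf n_\xi\rangle|<r^2\}.
$$
Let $\dim$ be the corresponding Hausdorff dimension. Since $\sigma(B(\xi,r))\asymp r^{2n}$, sets of dimension less than $2n$ are null.

**Theorem 5.** *Let $\Omega$ be strictly pseudoconvex and strictly starlike. Then $\dim J(f)\le n+1$ for every holomorphic $f:\Omega\to\mathbb D$. If $f$ solves (1), every dual measure is carried by $J(f/m)$, and is therefore singular. The dimension $n+1$ is attained by a dual measure in the ball.*

For functions continuous up to the boundary, the topological dimension of $M(f)$ was bounded in [DSt].

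**Determining sets**

Write $\mathcal O(E)$ for the functions holomorphic near a compact set $E$.

**Definition.** A triple $(\Omega,f,X)$ is *admissible* if:

- $\Omega$ is strictly pseudoconvex;
- $f\in\mathcal O(\overline\Omega)$ is nonconstant, $\|f\|_\infty=1$ and $\sigma(M(f))=0$;
- $X\subset\Omega$ is connected and $\overline X\cap\partial\Omega\subset M(f)$.

A finite set $b\subset X$ is *determining* if, on every domain $U$ with $X\subset U\subset\Omega$, the only holomorphic function bounded by $1$ and equal to $f$ on $b$ is $f$.

The following result reduces Theorems 1–3 to finding determining sets.

**Theorem 6.** *Let $(\Omega,f,X)$ be admissible and let $a\subset X$ be finite. There exist a domain $U$ with $X\subset U\subset\Omega$, a diffeomorphism $\Psi$ of $\mathbb C^n$ arbitrarily $C^\infty$-close to the identity, and an inner function $F$ on $\Psi(\Omega)$, such that $\Psi$ fixes each point of $a$, $\Psi$ is holomorphic on $U$, and*
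$$
F\circ\Psi=f\quad\text{on }U .
$$
*Moreover, $F$ is a locally uniform limit of functions in $\mathcal O(\Psi(\overline\Omega))$ bounded by $1$.*

Indeed, let $b$ be determining. If $g$ is bounded by $1$ on $\Psi(\Omega)$ and agrees with $F$ on $\Psi(b)$, then $g\circ\Psi=f$ on $U$, so $g=F$. Thus the problem with nodes $\Psi(b)$ and values $f(b)$ is inner on $\Psi(\Omega)$.

## 1. Proof of Theorem 6

We first raise $|f|$ on most of the boundary, changing $f$ very little near $\overline X\cup M(f)$. We then absorb that small change by moving the domain.

In the next two lemmas, $\Omega$ and $f$ are as in an admissible triple, and $H\subset\overline\Omega$ is compact with $H\cap\partial\Omega=M(f)$. The first lemma adapts the constructions of [Al], [HS] and [Lø].

**Lemma 7.** *Let $w\in\mathcal O(\overline\Omega)$, $w\not\equiv0$, and $\varepsilon>0$. There are compact neighborhoods $H'\subset\operatorname{int}H''$ of $H$ in $\mathbb C^n$, with $f,w\in\mathcal O(H'')$, that have the following property. For every $\eta>0$ there is $u\in\mathcal O(\overline\Omega\cup H'')$ such that $F=f+wu$ satisfies:*

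(a) *$|u|<\eta$ on $H''$;*

(b) *$|F|<1$ on $S:=\partial\Omega\setminus\operatorname{int}H'$;*

(c) *$|F|>1-\varepsilon$ on a subset of $\partial\Omega\setminus H''$ whose complement in $\partial\Omega$ has measure less than $\varepsilon$.*

*Proof.* By [Fo], there is a holomorphic embedding $\iota$ of a neighborhood of $\overline\Omega$ which sends $\Omega$ into a strongly convex domain and $\partial\Omega$ into its boundary. For $\xi\in\partial\Omega$ put $e_\xi(z)=\exp\langle\iota(z)-\iota(\xi),\mathbf n_{\iota(\xi)}\rangle$. Then
$$
|e_\xi(z)|\le e^{-c|z-\xi|^2}\quad(z\in\overline\Omega),\qquad
|e_\xi(z)|\ge e^{-C|z-\xi|^2}\quad(z\in\partial\Omega).
$$

The zero set of $w$ has real dimension at most $2n-2$, so it is $\sigma$-null. Choose a continuous $\theta:\partial\Omega\to[0,1]$, supported off $H\cup\{w=0\}$ and equal to $1$ outside a set of measure less than $\varepsilon/2$. Take $H''$ so small that $|e_\xi|\le\lambda<1$ on $H''$ for all $\xi\in\operatorname{supp}\theta$. In particular $H''$ misses $\operatorname{supp}\theta$. Take any smaller neighborhood $H'$.

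Suppose that $g\in\mathcal O(\overline\Omega)$ and $|g|<1$ on $S$. Put $\psi=\theta(1-|g|)$. The function $\psi/w$, extended by zero, is continuous on $\partial\Omega$. Let $\{\xi_j\}$ be a maximal $k^{-1/2}$-separated subset of $\partial\Omega$ for the Euclidean distance. Then $\sum_j|e_{\xi_j}(z)|^k\le C_1$ on $\partial\Omega$, with $C_1$ independent of $k$. For each $\delta>0$, the terms with $|\xi_j-z|>\delta$ have a sum tending uniformly to $0$ as $k\to\infty$.

With independent random signs, set
$$
h=\frac{w}{2C_1}\sum_j\pm\frac{\psi}{w}(\xi_j)\,e_{\xi_j}^k .
$$
Uniformly on $\partial\Omega$,
$$
|h|\le\tfrac12\psi+o(1),\qquad \mathbb E|h|^2\ge c_1\psi^2-o(1),
$$
where $c_1>0$ depends only on $\Omega$. For the second estimate, keep only the point $\xi_j$ nearest to $z$. Hence, for large $k$, we have $|g+h|<1$ on $S$, and some choice of signs gives
$$
\int|g+h|^2d\sigma\ge\int|g|^2d\sigma+c_1\int\psi^2d\sigma-o(1).
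$$
Also $h/w=O(k^n\lambda^k)$ on $H''$.

Start with $g=f$, and repeat this operation as long as $\int\psi^2d\sigma\ge\varepsilon^3/2$. Choose the successive integers $k$ so large that the sum $u$ of the functions $h/w$ satisfies (a), and that $|g|\le2$ on $\partial\Omega$. Each step increases $\int|g|^2d\sigma$ by a fixed amount, so the process stops. Chebyshev's inequality then gives (c). ∎

**Lemma 8.** *Let $a\subset H\cap\Omega$ be finite and $\varepsilon>0$. There are a diffeomorphism $\Psi$, arbitrarily $C^\infty$-close to the identity, and $F\in\mathcal O(\Psi(\overline\Omega))$ of norm $1$, such that:*

- *$\Psi$ fixes each point of $a$;*
- *near $H$, the map $\Psi$ is holomorphic and $F\circ\Psi=f$;*
- *$M(F)=\Psi(M(f))$;*
- *$\sigma\{\xi\in\partial\Omega:|F(\Psi(\xi))|\le1-\varepsilon\}<\varepsilon$.*

*Proof.* We use Tougeron's observation [To] that a perturbation divisible by the square of a derivative comes from a change of variables. We may assume that $f':=\partial f/\partial z_n\not\equiv0$. Let $Q\not\equiv0$ be a polynomial vanishing on $a$, and apply Lemma 7 with $w=Qf'^2$.

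For $z\in H''$ and small $t$, write
$$
f(z+t\mathbf e_n)=f(z)+tf'(z)+t^2R(z,t).
$$
If $\eta$ is small, the implicit function theorem gives a holomorphic solution $\tau=O(|Qu|)$ on $H''$ of
$$
\tau+\tau^2R(z,\tau f')=Qu .
$$
Multiplying by $f'^2$ gives $f(z+\tau f'\mathbf e_n)=F(z)$.

Fix a cutoff $\chi$ supported in $\operatorname{int}H''$ and equal to $1$ near $H'$. By Cauchy's estimates, the map $z\mapsto z+\chi\tau f'\mathbf e_n$ tends to the identity in $C^\infty$ as $\eta\to0$. It fixes $a$. Let $\Psi$ be its inverse. For small $\eta$, $\Psi$ is holomorphic and $F\circ\Psi=f$ on $H'$.

On the compact set $S\cap H''$ we have $|f|<1$, hence $|F\circ\Psi|<1$ for small $\eta$. Off $H''$ the map $\Psi$ is the identity, and (b) and (c) apply. The maximum principle gives $\|F\|_\infty=1$. ∎

*End of Proof of Theorem 6.* Let $U$ be the component containing $X$ of
$$
\{z\in\Omega:\operatorname{dist}(z,X)<\operatorname{dist}(z,\partial\Omega)\}.
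$$
Then $H_0=\overline U\cup M(f)$ meets $\partial\Omega$ exactly in $M(f)$. Put $\Psi_0=\mathrm{id}$ and $F_0=f$.

At step $k\ge1$, apply Lemma 8 to $\Psi_{k-1}(\Omega)$, $F_{k-1}$ and $\Psi_{k-1}(H_{k-1})$. Call the new function $F_k$, and let $\Psi_k$ be the new diffeomorphism composed with $\Psi_{k-1}$. Then $G_k:=F_k\circ\Psi_k$ equals $G_{k-1}$ on $H_{k-1}$. Taking $\varepsilon$ small, and then $0<t_k<2^{-k}$ small, we get
$$
\sigma\{\xi\in\partial\Omega:\ |G_k(\xi-t_k\mathbf n_\xi)|\le1-2^{-k}\}<2^{-k}. \tag{2}
$$
Put $H_k=H_{k-1}\cup\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)\ge t_k\}$.

Choose the perturbations so small that all the domains are strictly pseudoconvex and that $\Psi_k$ converges in $C^\infty$ to a diffeomorphism $\Psi$ as close to the identity as required. We can also keep $\Psi(\overline\Omega)$ inside an open set on which $F_k$ is holomorphic and $|F_k|<1+1/k$. The limit $\Psi$ fixes $a$ and is holomorphic on $U$.

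On each compact subset of $\Omega$ the sequence $G_k$ is eventually constant; call its limit $G$. Then $F_k$ converges locally uniformly to $F:=G\circ\Psi^{-1}$. So $F$ is holomorphic, $|F|\le1$, and $F\circ\Psi=f$ on $U$. The functions $F_k/(1+1/k)$ give the required approximation.

Since $G=G_k$ on $H_k$, (2) shows that $|G(\xi-t_k\mathbf n_\xi)|\to1$ for almost every $\xi$. The points $\Psi(\xi-t_k\mathbf n_\xi)$ tend to $\Psi(\xi)$ nontangentially. Nontangential limits of $F$ exist almost everywhere [St], so $F$ is inner. ∎

## 2. Proofs of Theorems 1 and 2

We use two classical facts. A Blaschke product of degree $k$ is the only function in the unit ball of $H^\infty(\mathbb D)$ that shares $k+1$ of its values, counted with multiplicity. A holomorphic function on a domain which vanishes on a totally real $C^1$ manifold of dimension $n$ is zero.

Uniqueness will come from families of analytic discs, as it does in [AT, Theorem 12] and [KZ1, Theorem 4.1].

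*Proof of Theorem 1 (i).* Take $\Omega=\mathbb B^n$, $f=\sum z_j^2$, and
$$
X=\{\zeta x:\ \zeta\in\mathbb D,\ x\in\mathbb R^n,\ |x|=1\}.
$$
Then $M(f)=\overline X\cap\partial\Omega$ has real dimension $n$, so the triple is admissible.

Let $g$ be bounded by $1$ near $X$ and take the prescribed values. Then $g(\zeta\mathbf e_j)=\zeta^2$. Hence $g(z)=z^TAz+O(|z|^3)$, with $A$ symmetric and $A_{jj}=1$. Schwarz's lemma gives $|x^TAx|\le1$ for real unit vectors $x$. Thus $I-\operatorname{Re}A$ is positive semidefinite with zero diagonal. It follows that $\operatorname{Re}A=I$, and then that $A=I$.

The equality case of Schwarz's lemma gives $g=f$ on $X$, which contains the unit ball of $\mathbb R^n$. So the nodes are determining. ∎

*Proof of Theorem 2 (i).* Let $\kappa$ be a smooth even convex function with $\kappa(t)=|t|$ for $|t|\ge1/4$ and $\kappa''(t)>0$ for $|t|<1/4$. Put
$$
\Omega=\{|z_1|^2+\kappa(|z_2|)<1\},\qquad f=z_1^2+z_2 .
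$$
The real Hessian of the defining function degenerates only where $|z_2|\ge1/4$, and only in the radial direction of $z_2$. That direction is not tangent to the boundary, so $\Omega$ is strongly convex.

For $0\le t\le3/4$ let $\varphi_t(\zeta)=(\sqrt t\,\zeta,(1-t)\zeta^2)$, and let $X=\bigcup_t\varphi_t(\mathbb D)$. We have $\|f\|_\infty=1$ and $M(f)=\bigcup_t\varphi_t(\partial\mathbb D)$, so the triple is admissible.

Take three nodes on $\varphi_{1/2}(\mathbb D)$. If $g$ is bounded by $1$ and agrees with $f$ at them, then $g\circ\varphi_{1/2}=\zeta^2$. So $g$ and $\partial g/\partial z_1$ vanish at $0$, and
$$
g\circ\varphi_t(\zeta)=\big(\alpha t+\beta(1-t)\big)\zeta^2+O(\zeta^3).
$$
The coefficient is affine in $t$, has modulus at most $1$, and equals $1$ at the interior point $t=1/2$. It is therefore identically $1$. Thus $g=f$ on $X$, which contains a piece of real hypersurface. The nodes are determining. ∎

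*Proof of Theorem 2 (ii).* Write $z=(z_1,z')$. On $\{|z|<1.1\}$ put
$$
\rho_0=|z|^2-1,\qquad \rho_1=|z_1|^2-1+\tfrac14|\operatorname{Im}(\bar z_1^2z')|^2 .
$$
Then $\frac12|z'|^2\le\rho_0-\rho_1\le|z'|^2$, and $\rho_1$ is strictly plurisubharmonic near $\partial\mathbb D\times\{0\}$. Let $\kappa$ be smooth and concave, with $\kappa(t)=t$ for $t\le1$ and $\kappa$ constant for $t\ge2$. Set
$$
\rho=\rho_0-\varepsilon\,\kappa\big((\rho_0-\rho_1)/\varepsilon\big),\qquad \Omega=\{\rho<0\}.
$$
The Levi form of $\rho$ dominates a convex combination of those of $\rho_0$ and $\rho_1$, in which $\rho_1$ appears only where $|z'|^2\le4\varepsilon$. Also $\|\rho-\rho_0\|_{C^1}=O(\sqrt\varepsilon)$. So for small $\varepsilon$, $\Omega$ is strictly pseudoconvex and $C^1$-close to the ball. Since $\rho_1\le\rho\le\rho_0$, the function $f=z_1$ has norm $1$, and $M(f)$ lies in the $n$-manifold $\{|z_1|=1,\ \bar z_1^2z'\in\mathbb R^{n-1}\}$.

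Let $\mathcal R$ be the space of $\mathbb C^{n-1}$-valued polynomials $p$ of degree at most $4$ such that $\bar\zeta^2p(\zeta)$ is real on $\partial\mathbb D$. It has real dimension $5(n-1)$. On $\mathbb D$ we have $|\operatorname{Im}\bar\zeta^2p|\le C\|p\|(1-|\zeta|)$, and $\rho=\rho_1$ for small $z'$. So for some $\eta>0$, the graphs over $\mathbb D$ of all $p\in\mathcal R$ with $\|p\|<\eta$ lie in $\Omega$. Their union $X$ makes $(\Omega,f,X)$ admissible.

For $\alpha\ne\beta$ in $\mathbb D$, the elements of $\mathcal R$ vanishing at $\alpha$ and $\beta$ are the polynomials $qx$ with $x\in\mathbb R^{n-1}$, where
$$
q(\zeta)=(\zeta-\alpha)(1-\bar\alpha\zeta)(\zeta-\beta)(1-\bar\beta\zeta).
$$
By a dimension count, $p\mapsto(p(\alpha),p(\beta))$ is onto. Hence the pairs of distinct points lying on a common graph form an open set. Each such pair is determining: a competitor equals $z_1$ on the graph of $p+qx$ for all small $x$, and these graphs contain a totally real $n$-manifold.

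Apply Theorem 6. For the images of these pairs under $\Psi$, the Carathéodory extremal functions are exactly the functions $\gamma\circ F$ with $\gamma\in\operatorname{Aut}\mathbb D$. If $g$ solves a two-point problem, then $g/m$ is a Carathéodory extremal, and the two values fix $\gamma$. ∎

**Arbitrary strictly pseudoconvex domains**

Let $\rho$ be a defining function of $\Omega$, and normalize $d^c$ so that $d^c\log|\zeta|=d\arg\zeta$. The next lemma concentrates a holomorphic function along a totally real manifold, in the manner of Duval and Sibony [DSi].

**Lemma 9.** *Let $\Lambda\subset\partial\Omega$ be a smooth compact totally real $n$-manifold. Suppose that $\gamma:\Lambda\to\partial\mathbb D$ is smooth and that $d\arg\gamma=\lambda\,d^c\rho|_\Lambda$ with $\lambda>0$. Then there are diffeomorphisms $\Theta_k\to\mathrm{id}$ in $C^\infty$ and functions $f_k\in\mathcal O(\Theta_k(\overline\Omega))$ of norm $1$ with $M(f_k)=\Theta_k(\Lambda)$.*

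*Proof.* Extend $\lambda$ to a smooth positive function. Replace $\rho$ near the boundary by $\lambda\rho+A(\lambda\rho)^2$ with $A$ large, and extend it inside by a regularized maximum with $\varepsilon(|z|^2-R^2)$, for $R$ large and $\varepsilon$ small. We may thus assume that $\lambda=1$ and that $\rho$ is strictly plurisubharmonic near $\overline\Omega$.

Extend $\gamma$ so that $\bar\partial\gamma$ vanishes to infinite order on $\Lambda$. The differential of $\rho-\log|\gamma|$ vanishes on $T\Lambda$, and by hypothesis on $iT\Lambda$. Its Levi form is positive on $\Lambda$ and its real Hessian annihilates $T\Lambda$, so that Hessian is positive on $iT\Lambda$. With $\delta=\operatorname{dist}(\cdot,\Lambda)$, we get near $\Lambda$
$$
c\delta^2\le\rho-\log|\gamma|\le C\delta^2 . \tag{3}
$$

Let $\chi$ be a cutoff supported where (3) holds and equal to $1$ near $\Lambda$. Since $\delta^je^{-ck\delta^2}=O(k^{-j/2})$, the form $\bar\partial(\chi\gamma^k)$ and each of its derivatives are $O(k^{-\infty})e^{k\rho}$. Solve $\bar\partial u_k=\bar\partial(\chi\gamma^k)$ on a slightly larger domain, using Hörmander's estimate [Hö] with weight $e^{-2k\rho}$. Interior estimates on balls of radius $1/k$ show that $u_k$ and each of its derivatives are $O(k^{-\infty})e^{k\rho}$ on a fixed neighborhood of $\overline\Omega$. Put $f_k=\chi\gamma^k-u_k$.

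By (3), the function $\beta_k=k^{-1}\log|f_k/\gamma^k|$ is $O(k^{-\infty})$, with all derivatives, on $\{\delta<4k^{-1/2}\}$. Let $\chi_k$ be a cutoff supported in that set and equal to $1$ for $\delta\le2k^{-1/2}$, with derivatives of polynomial growth in $k$. Choose a real vector field $Y$ near $\Lambda$ with $Y\log|\gamma|=1$. Move each point $z$ along $Y$ for the time $\chi_k(z)\beta_k(z)$, and let $\Theta_k$ be the inverse of this map. Then $\Theta_k-\mathrm{id}=O(k^{-\infty})$ in every $C^j$ norm.

Where $\delta\le k^{-1/2}$ we have $|f_k\circ\Theta_k|=|\gamma|^k$. On $\overline\Omega$ this is at most $1$, with equality exactly on $\Lambda$. On the rest of $\overline\Omega$, (3) gives $|f_k\circ\Theta_k|\le e^{-c}+o(1)$. ∎

We also need the usual scaling at a point $\xi\in\partial\Omega$. There are maps
$$
T_{\xi,r}(z,w)=\xi+rL_\xi z+r^2\big(w+q_\xi(z)\big)N_\xi,\qquad (z,w)\in\mathbb C^{n-1}\times\mathbb C,
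$$
with $L_\xi$ a linear isomorphism onto the complex tangent space, $q_\xi$ quadratic and $N_\xi$ an inner normal, such that
$$
r^{-2}\rho\circ T_{\xi,r}\longrightarrow|z|^2-\operatorname{Re}w\qquad(r\to0) \tag{4}
$$
in $C^\infty_{\rm loc}$, uniformly in $\xi$. This follows from Taylor's formula.

*Proof of Theorem 1 (ii).* Let $\mathbb T=\partial\mathbb D$. Compose $T_{\xi,r}$, for small $r$, with the Cayley transform, whose pole misses the polydisc $n^{-1/2}\overline{\mathbb D}^n$. This gives holomorphic coordinates on a fixed neighborhood of that polydisc, in which $\Omega$ has a defining function as close as we wish to $|z|^2-1$.

Patch this function with $|z|^2-1$ away from $n^{-1/2}\mathbb T^n$. Gray's stability theorem [Ge, Theorem 2.2.2] gives a diffeomorphism $\Xi$ from the sphere to the patched hypersurface which preserves the complex tangent spaces. By its construction, $\Xi$ is close to the identity. On $n^{-1/2}\mathbb T^n$, the form $d^c|z|^2$ is a positive multiple of $d\arg(z_1\cdots z_n)$. So Lemma 9 applies to
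$$
\Lambda=\Xi(n^{-1/2}\mathbb T^n),\qquad \gamma=(n^{n/2}z_1\cdots z_n)\circ\Xi^{-1}.
$$
After an arbitrarily small perturbation of $\Omega$, we thus have $f\in\mathcal O(\overline\Omega)$ of norm $1$ such that, in our coordinates,
$$
M(f)=\big\{n^{-1/2}\big(e^{h_j(\theta)+i\theta_j}\big)_{j}:\ \theta\in\mathbb R^n\big\}.
$$
Here $h$ is real, periodic, and as small as we wish in $C^3$.

Let $\mathcal T$ denote harmonic conjugation on the circle, and let $\mathbf 1=(1,\dots,1)$. For small $h$, the implicit function theorem in $C^{1/2}(\mathbb T,\mathbb R^n)$ solves Bishop's equation [Bi2]
$$
y(t)=\theta+\mathcal T\big[h(t\mathbf 1+y(t))\big].
$$
The solution is $C^1$ in $\theta$, and $C^1$-close to the solution $y=\theta$ for $h=0$. Let $u$ be the holomorphic map with boundary values $h(t\mathbf 1+y)+iy$, and set
$$
\varphi_\theta(\zeta)=n^{-1/2}\zeta\,\big(e^{u_j(\zeta)}\big)_j .
$$
These discs have center $0$ and boundary in $M(f)$. They lie in $\Omega$, by the maximum principle for the defining function. Their union $X$ gives an admissible triple, and contains the totally real torus $\{\varphi_\theta(1/2)\}$.

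Each $f\circ\varphi_\theta$ is a Blaschke product, of a degree $l$ independent of $\theta$. The functionals $g\mapsto(g\circ\varphi_\theta)^{(j)}(0)$, $j\le l$, depend only on the $l$-jet of $g$ at $0$. So they are all spanned by those coming from finitely many values of $\theta$. Put $l+1$ nodes on each of these finitely many discs.

A competitor $g$ equals $f$ on those discs. Hence $g\circ\varphi_\theta$ and $f\circ\varphi_\theta$ have the same $l$-jet for every $\theta$, so $g=f$ on $X$. The nodes are determining. ∎

## 3. Proof of Theorem 3

We solve the problem on a curve which is dense enough in $D$, and then fit a domain around that curve.

Enlarge $K$ so that it is connected and contains $a$. Write $\|\cdot\|$ for the maximum norm on $\mathbb C^n$. Bishop's theorem on special analytic polyhedra [Bi1] gives an open set $W_0$ with $K\subset W_0\Subset D$, and a holomorphic map $P:D\to\mathbb C^n$, such that $\|P\|<1$ on $K$ and $\|P\|=1$ on $\partial W_0$.

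Raise the components of $P$ to a high power, multiply by $2$, and subtract small interpolating polynomials. We then have
$$
P(a)=\{0\},\qquad \|P\|<1\text{ on }K,\qquad \|P\|>1\text{ on }\partial W_0 .
$$
By Sard's theorem, adding a small generic polynomial map which vanishes on $a$ makes $0$ a regular value.

Let $W$ be the component of $W_0\cap\{\|P\|<1\}$ containing $K$. Then $P:W\to\mathbb D^n$ is proper, hence finite and open. Put $W_t=W\cap\{\|P\|<t\}$. Every component of $W_t$ meets the finite set $P^{-1}(0)$. So we can fix $s<1$ such that $K\subset W_s$ and $W_t$ is connected for all $t\ge s$. For $d\ge1$ let
$$
C_d=\{w\in\mathbb C^n:w_1^d=\dots=w_n^d\},\qquad V_d=P^{-1}(C_d)\cap\overline{W_r}.
$$
Here $r\in(s,1)$ is chosen so that no set $C_d\cap\{\|w\|=r\}$ contains a critical value of $P$. This excludes only countably many $r$, since each $C_d$ is a finite union of lines through the regular value $0$.

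**Lemma 10.** *For $g\in\mathcal O(\overline{W_r})$ there is $\tilde g\in\mathcal O(\overline{W_r})$, equal to $g$ on $V_d$, such that*
$$
\sup_{W_t}|\tilde g|\le A_t\sup_{V_d}|g|\qquad(t<r),
$$
*with $A_t$ independent of $d$ and $g$.*

*Proof.* A finite map between manifolds of equal dimension is flat. So $P_*\mathcal O_W$ is locally free, and hence free on the polydisc by Grauert's theorem. In a basis $b_1,\dots,b_k\in\mathcal O(W)$, write $g=\sum b_l\,(g_l\circ P)$.

Let $\Delta(w)=\det(b_l(z^i))^2$, where $z^1,\dots,z^k$ are the preimages of $w$. This function is holomorphic, and $\Delta(0)\ne0$. Put $B=\sup_{V_d}|g|$. Cramer's rule gives $|\Delta g_l|\le CB$ on $C_d\cap r\overline{\mathbb D}^n$.

Fix $t<t'<r$. By compactness there is $c>0$ such that, for each $\omega\in\mathbb T^n$, we have $|\Delta(\zeta\omega)|\ge c$ on some circle $|\zeta|=t''$ with $t'<t''<r$. Hence the homogeneous part $p_j$ of degree $j$ of $g_l$ satisfies
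$$
|p_j(\omega)|\le C'B\,t'^{-j}\qquad\text{whenever }\omega_1^d=\dots=\omega_n^d=1 .
$$

In $p_j$, replace $w_i^d$ by $w_1^d$ until the exponents of $w_2,\dots,w_n$ are all less than $d$. This does not change $p_j$ on $C_d$. At most $(j+1)^{n-1}$ monomials remain, and they are orthonormal for the uniform measure on the above $\omega$. So each coefficient is at most $C'Bt'^{-j}$ in modulus.

Summing over $j$ gives a function $\tilde g_l$ with the required bound on $t\mathbb D^n$. The same estimate, applied with a bound for $g_l$ on a polydisc of radius greater than $r$, shows that $\tilde g_l\in\mathcal O(r\overline{\mathbb D}^n)$. Take $\tilde g=\sum b_l\,(\tilde g_l\circ P)$. ∎

Let $m_d$ be the minimum in (1) over the holomorphic functions on the curve $V_d\cap W_r$, which contains $a$.

**Lemma 11.** *There are $f_d\in\mathcal O(\overline{W_r})$ with $f_d(a_j)=v_j$ for all $j$, and a nonempty union $V_d'$ of irreducible components of $V_d$, such that:*

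- *$|f_d|=m_d$ on the boundary $\Gamma_d$ of $V'_d$;*
- *$|f_d|<m_d$ on the other components, boundaries included;*
- *every solution on the curve equals $f_d$ on $V_d'\cap W_r$.*

*For some $d$ we can also require $|f_d|<m_d$ on $\overline{W_s}$.*

*Proof.* The normalization of $V_d$ is a finite union of compact bordered Riemann surfaces $R_i$. Mark the points lying over $P^{-1}(0)$ and over the singular points. Whether a function on $\bigcup R_i$ descends to a holomorphic function on the curve, with the given values, depends only on its jets of a fixed order at the marked points.

We use the classical one-variable theorem (see [Re], [Ro]): on a compact bordered Riemann surface, finitely many prescribed jets have a unique interpolant of least norm, which is holomorphic across the boundary and has constant modulus there.

The solutions on the curve form a nonempty convex set. Call $R_i$ *active* if every solution has norm $m_d$ on it. Averaging gives a solution with norm less than $m_d$ on all inactive components, so at least one component is active. On each $R_i$, replace this solution by the interpolant of least norm of its jets. The result is a solution holomorphic across the boundary. By Cartan's Theorem B it extends to some $f_d\in\mathcal O(\overline{W_r})$.

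On an active component, every solution is already the interpolant of least norm of its jets, so it has modulus $m_d$ on the boundary. This applies to the mean of two solutions as well, so any two coincide there. Let $V_d'$ be the union of the active components.

Finally, replace $f_d$ by the function given by Lemma 10. The numbers $m_d$ are bounded, by comparison with an interpolating polynomial. Along a subsequence, $m_d\to m_\infty$ and $f_d\to f_\infty$ locally uniformly on $W_r$. Since $P$ is open, each point of $P^{-1}(t\mathbb T^n)$, $t<r$, is a limit of points of $V_d$. So $|f_\infty|\le m_\infty$ there. The function $w\mapsto\max_{P^{-1}(w)}|f_\infty|$ is plurisubharmonic, so the same bound holds on $W_r$. Now $f_\infty$ is nonconstant and $W_r$ is connected. Hence $\max_{\overline{W_s}}|f_\infty|<m_\infty$, which proves the last assertion. ∎

*End of Proof of Theorem 3.* Fix such a $d$, and put $f=f_d/m_d$, $\Gamma=\Gamma_d$ and $E=\overline{W_s}\cup V_d$. Every component of $V_d$ meets $P^{-1}(0)$. So $E\setminus\Gamma$ is connected, and $|f|<1$ on it. By Hopf's lemma, the derivative of $f$ along $\Gamma$ does not vanish, and
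$$
1-|f|^2\ge c\operatorname{dist}(\cdot,\Gamma)\quad\text{on }E. \tag{5}
$$
The polynomials $(w_i^d-w_j^d)w_k^l$, with $l$ large, show that $s\overline{\mathbb D}^n\cup(C_d\cap r\overline{\mathbb D}^n)$ is polynomially convex. Its preimage $E$ is therefore holomorphically convex in $W$.

*Step 1: moving the curve.* The union of the hyperplanes $\ker df(\xi)$, $\xi\in\Gamma$, has measure zero. So after a linear change of coordinates, $\partial_nf\ne0$ on $\Gamma$. Consider the holomorphic vector fields
$$
Y_j=P_1\cdot(\partial_nf\,\partial_j-\partial_jf\,\partial_n),\qquad 1\le j<n.
$$
They vanish on $a$, annihilate $f$, and form a basis of $\ker df$ along $\Gamma$. For small $x\in\mathbb R^{n-1}$, let $\Phi_x$ be the time-one flow of $\sum x_jY_j$. It is holomorphic near $E$, fixes $a$, and satisfies $f\circ\Phi_x=f$. The curves $\Phi_x(\Gamma)$ sweep out a totally real $n$-manifold $\Lambda\subset\{|f|=1\}$.

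*Step 2: the domain.* Let $q=\chi\operatorname{dist}(\cdot,\Lambda)^2$, where $\chi\ge0$ is a cutoff with small support, equal to $1$ near $\Gamma$. By (5), for $z\in E$ and small $x$,
$$
q(\Phi_x(z))\le C\operatorname{dist}(z,\Gamma)^2\le C'(1-|f(z)|^2).
$$
So $\rho_2=|f|^2-1+q/(2C')$ is negative on $\Phi_x(E\setminus\Gamma)$ and zero on $\Phi_x(\Gamma)$. Choose a neighborhood $O$ of $\Gamma$ on which $\chi=1$ and $\rho_2$ is strictly plurisubharmonic without critical points.

Since $E$ is holomorphically convex, $W$ has a smooth strictly plurisubharmonic exhaustion $\rho_1$ with
$$
E\subset\{\rho_1<0\},\qquad \{\rho_1\le0\}\subset O\cup\{\rho_2<0\}
$$
(see [Hö, Theorem 2.6.11]). After adding a small positive constant, we may assume that $\{\rho_1=0\}$ is a regular level, transverse to $\{\rho_2=0\}$.

Fix $x_0>0$ so small that $\rho_1<0$ on $\Phi_x(E)$ for $|x|\le x_0$, and put
$$
X=\bigcup_{|x|\le x_0}\Phi_x(E\setminus\Gamma).
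$$
Let $\rho\ge\max(\rho_1,\rho_2)$ be a regularized maximum with sufficiently small parameter. Then $\{\rho<0\}$ contains $X$ and has smooth strictly pseudoconvex boundary. Let $\Omega$ be its component containing $X$. On $\overline\Omega$ we have $\rho_2\le0$. Hence $|f|\le1$ there, with equality only at points of $\Lambda$. So $(\Omega,f,X)$ is admissible.

*Step 3: uniqueness.* Let $g$ be bounded by $1$ near $X$ and equal to $f$ on $a$. For each $x$, the function $m_d\,g\circ\Phi_x$ solves the problem on the curve. By Lemma 11, $g=f$ on $\Phi_x(V_d'\setminus\Gamma)$. The union of these sets contains a totally real $n$-manifold, swept out by an arc close to $\Gamma$. So $a$ is determining.

Apply Theorem 6, with $\Psi$ so close to the identity that $K\subset\Psi(\Omega)\Subset D$. ∎

*Proof of Corollary 4.* Consider the pairs $(A,B)$ with $A$ nonempty and compact, $B$ closed, and $A\cup B=\mathbb C^n$. They form a complete space for the sum of the Hausdorff distances. The set $\mathcal P_a$ corresponds to the pairs for which $\mathbb C^n\setminus B$ contains $a$, is pseudoconvex, is connected, and is dense in $A$. The first condition is open. The second is closed, since it says that $-\log\operatorname{dist}(\cdot,B)$ is plurisubharmonic. The last two are $G_\delta$ conditions. So $\mathcal P_a$ is a Baire space.

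The domains $\Omega$ constructed for Theorem 3 are dense in $\mathcal P_a$. Fix one, with solution $f$. Let $D_k\to\Omega$, and let $f_k$ be any solution on $D_k$. The last assertion of Theorem 6, with small polynomial corrections at the nodes, gives $\limsup\|f_k\|_\infty\le\|f\|_\infty$. By uniqueness, $f_k\to f$ locally uniformly, and the norms converge.

Let $I(g)\le1$ be the value at $a_1$ of the least harmonic majorant of $|g|^2/\|g\|_\infty^2$. It is the supremum of the averages of this function for the harmonic measures of relatively compact subdomains. Therefore $\liminf I(f_k)\ge I(f)=1$.

So for each $j$ there is a dense open set of domains $D$ on which every solution has $I>1-1/j$, and any two solutions differ by less than $1/j$ on the ball with center $a_1$ and radius $\frac12\operatorname{dist}(a_1,\partial D)$. Intersect these sets. ∎

## 4. Proof of Theorem 5

We first describe the limits obtained by scaling at points of $J(f)$. Let $\mathcal S=\{(z,w)\in\mathbb C^{n-1}\times\mathbb C:\operatorname{Re}w>|z|^2\}$.

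**Lemma 12.** *Let $F$ be holomorphic on $\mathcal S$ with $\operatorname{Re}F>0$. Let $Z$ be the set of $z$ for which $F(z,w)-w$ is independent of $w$ and has real part $-|z|^2$. If $0\in Z$, then*
$$
\operatorname{Re}(F-w)\ge-|z|^2\quad\text{on }\mathcal S, \tag{6}
$$
*and $Z$ lies in a real linear subspace of dimension at most $n-1$.*

*Proof.* Inequality (6) is Julia's lemma. Explicitly, the Schwarz–Pick inequality between $(z,w)$ and $(0,t)$ reads
$$
\frac{t\operatorname{Re}F(z,w)}{|F(z,w)+\overline{F(0,t)}|^2}\ge\frac{t(\operatorname{Re}w-|z|^2)}{|w+t|^2}.
$$
Multiply by $t$ and let $t\to\infty$.

By (6), the functions $F(z,t)-t$ converge, along a sequence $t\to\infty$, to an entire function $p$ with $\operatorname{Re}p\ge-|z|^2$. So $p$ is a polynomial of degree at most $2$. The function $\operatorname{Re}p+|z|^2$ is nonnegative and vanishes at $0$, so it is a quadratic form. Its kernel contains $Z$. Its values at $z$ and $iz$ add up to $2|z|^2$, so the kernel contains no complex line. ∎

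Let $\xi\in J(f)$. Apply the Julia–Carathéodory theorem to $\zeta\mapsto f(\zeta\xi)$ on a disc internally tangent to its domain at $1$. This shows that $(1-|f(t\xi)|)/|\rho(t\xi)|$ has a finite positive limit as $t\to1$. So, for each $\varepsilon>0$, the set $J(f)$ is covered by countably many sets of the form
$$
E(\alpha,\delta,\varepsilon)=\Big\{\xi\in\partial\Omega:\ \Big|\frac{1-|f(t\xi)|}{\alpha|\rho(t\xi)|}-1\Big|\le\varepsilon\ \text{ for }1-\delta<t<1\Big\},\qquad \alpha,\delta>0 .
$$

**Lemma 13.** *There is $C=C(\Omega)$ such that each $\lambda\in(0,1)$ admits an $\varepsilon>0$ with the following property. For every $E=E(\alpha,\delta,\varepsilon)$, all sufficiently small $r$ and all $\xi\in E$, the set $E\cap B(\xi,r)$ is covered by $C\lambda^{-n-1}$ balls of radius $\lambda r$ centered in $E$.*

*Proof.* Suppose this fails for some $\lambda$. Then it fails for sets $E_k=E(\alpha_k,\delta_k,\varepsilon_k)$, points $\xi_k\in E_k$ and radii $r_k$ such that $\varepsilon_k$, $r_k$, $\alpha_kr_k^2$ and $r_k^2/\delta_k$ all tend to $0$. Put $T_k=T_{\xi_k,r_k}$. Pass to a subsequence along which $\xi_k$ and the coefficients $L_{\xi_k},q_{\xi_k},N_{\xi_k}$ converge.

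Since the radial field is transverse, there is $\beta$ with $\operatorname{Re}\beta>0$ such that, whenever $T_k^{-1}(\eta_k)\to(z,w)$,
$$
T_k^{-1}\big((1-tr_k^2)\eta_k\big)\to(z,w+t\beta)\qquad(t>0).
$$
Choose unimodular constants $\omega_k$ with $\omega_kf((1-r_k^2)\xi_k)>0$, and set
$$
F_k=\frac{2}{\alpha_kr_k^2}\,\frac{1-\omega_kf}{1+\omega_kf}\circ T_k .
$$
These functions have positive real part. Their values at the points $T_k^{-1}((1-r_k^2)\xi_k)$ tend to $\operatorname{Re}\beta$. By (4), a subsequence converges on $\mathcal S$ to a function $F$ with $\operatorname{Re}F>0$. In particular $\omega_kf\circ T_k\to1$, and
$$
\operatorname{Re}F=\lim_k\frac{1-|f\circ T_k|}{\alpha_kr_k^2}.
$$

Let $(z,w)$ be a limit point of the sets $T_k^{-1}(E_k)$. Then $\operatorname{Re}w=|z|^2$, and $\operatorname{Re}F(z,w+t\beta)=t\operatorname{Re}\beta$ for all $t>0$. Consider the Herglotz representation of $\operatorname{Re}F(z,\cdot)$ on its half-plane. Letting $t\to\infty$ shows that the linear term has coefficient $1$, so the Poisson term vanishes. Thus $z\in Z$. In particular $0\in Z$.

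By Lemma 12, for large $k$ the $z$-coordinates of $T_k^{-1}(E_k\cap B(\xi_k,r_k))$ lie within $\lambda$ of a real subspace of codimension $n-1$. In the coordinates $(z,\operatorname{Im}w)$ these sets are uniformly bounded, and $\sigma$ is comparable to $r_k^{2n}$ times Lebesgue measure. So the balls of radius $\lambda r_k$ centered in $E_k\cap B(\xi_k,r_k)$ have a union of measure $O(\lambda^{n-1}r_k^{2n})$.

Each of these balls has measure comparable to $(\lambda r_k)^{2n}$. A maximal separated set of centers therefore gives a cover by $O(\lambda^{-n-1})$ balls, with a constant depending only on $\Omega$. This is a contradiction. ∎

*End of Proof of Theorem 5.* Iterating Lemma 13 gives
$$
\dim E(\alpha,\delta,\varepsilon)\le n+1+\frac{\log C}{\log(1/\lambda)} .
$$
The same bound holds for $J(f)$. Letting $\lambda\to0$ gives $\dim J(f)\le n+1$.

Now let $f$ solve (1), normalized so that $m=1$. For $t<1$ the function $f(t\,\cdot)$ belongs to $A(\Omega)$, so
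$$
\int\big(1-|f(t\xi)|\big)\,d\mu(\xi)\le1-\Big|\sum_j c_jf(ta_j)\Big|=O(1-t).
$$
By Fatou's lemma, $\mu$ is carried by $J(f)$. Since $n+1<2n$, it is singular.

For sharpness, consider on the unit circle the measure
$$
\frac{d\zeta}{i(\zeta^2-\frac14)(1-\frac14\zeta^2)}=\frac{\bar\zeta\,|d\zeta|}{|\zeta^2-\frac14|^2}.
$$
It acts on holomorphic functions as a combination of the evaluations at $\pm\frac12$. Transfer its $n$-fold product to the torus $n^{-1/2}\mathbb T^n\subset\partial\mathbb B^n$ and normalize it. This gives a measure $\nu$ for the problem with nodes $n^{-1/2}\{\pm\frac12\}^n$ and solution $n^{n/2}z_1\cdots z_n$. The torus is transverse to the complex tangent spaces, so $|\nu|(B(\xi,r))\le Cr^{n+1}$. Hence $|\nu|$ vanishes on every set of dimension less than $n+1$. ∎

**An example in the ball**

The function below belongs to the family used in [KZ2] for degenerate three-point problems.

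**Proposition 14.** *There is a six-point problem on $\mathbb B^2$ whose only solution does not extend continuously to the closed ball.*

*Proof.* By Cayley transforms we may work with functions of positive real part on $\mathcal S\subset\mathbb C^2$. Let $F_0=w-z^2$, and take two nodes on each of the half-planes $z=-1$, $z=0$ and $z=1$. Suppose that $\operatorname{Re}F>0$ and that $F=F_0$ at the nodes.

By the Schwarz–Pick lemma, $G=F-F_0$ vanishes on the three half-planes. By (6), $\operatorname{Re}G\ge-2(\operatorname{Im}z)^2$, so $\partial G/\partial z$ vanishes on them too. For large $t$, the Borel–Carathéodory inequality gives $G(z,t)=O(t)$ on $|z|\le\sqrt t/2$. Dividing by $(z^3-z)^2$ and using the maximum principle, we get $G(x,t)=O(t^{-2})$ for each fixed real $x$.

But $G(x,\cdot)$ has nonnegative real part on a half-plane. By Harnack's inequality it can decay this fast only if it is zero. So $F=F_0$.

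Finally, for each $\lambda$ with $\operatorname{Re}\lambda>0$, the points $(x,x^2+\lambda)$ tend to the boundary point at infinity as $x\to+\infty$, and $F_0=\lambda$ at all of them. ∎

## References

[AM] J. Agler and J. E. McCarthy, *The three point Pick problem on the bidisk*, New York J. Math. 6 (2000).

[Al] A. B. Aleksandrov, *The existence of inner functions in the ball*, Mat. Sb. 118 (1982).

[AT] E. Amar and P. J. Thomas, *Finite interpolation with minimum uniform norm in $\mathbb C^n$*, J. Funct. Anal. 170 (2000).

[Bi1] E. Bishop, *Mappings of partially analytic spaces*, Amer. J. Math. 83 (1961).

[Bi2] E. Bishop, *Differentiable manifolds in complex Euclidean space*, Duke Math. J. 32 (1965).

[DSt] T. Duchamp and E. L. Stout, *Maximum modulus sets*, Ann. Inst. Fourier 31 (1981).

[DSi] J. Duval and N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. 79 (1995).

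[Fo] J. E. Fornæss, *Embedding strictly pseudoconvex domains in convex domains*, Amer. J. Math. 98 (1976).

[Ge] H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press, 2008.

[HS] M. Hakim and N. Sibony, *Fonctions holomorphes bornées sur la boule unité de $\mathbb C^n$*, Invent. Math. 67 (1982).

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[KM] Ł. Kosiński and J. E. McCarthy, *Totally geodesic sets and Carathéodory geometry in the polydisk*, arXiv:2611.28931.

[KZ1] Ł. Kosiński and W. Zwonek, *Nevanlinna–Pick problem and uniqueness of left inverses in convex domains, symmetrized bidisc and tetrablock*, arXiv:1303.0482.

[KZ2] Ł. Kosiński and W. Zwonek, *Nevanlinna–Pick interpolation problem in the ball*, Trans. Amer. Math. Soc. 370 (2018).

[Le] L. Lempert, *La métrique de Kobayashi et la représentation des domaines sur la boule*, Bull. Soc. Math. France 109 (1981).

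[Lø] E. Løw, *Inner functions and boundary values in $H^\infty(\Omega)$ and $A(\Omega)$ in smoothly bounded pseudoconvex domains*, Math. Z. 185 (1984).

[Pi] D. Piekarz, *The uniqueness problem for the 3-point Nevanlinna–Pick extremal interpolation problem in the unit Euclidean ball*, arXiv:2509.09579.

[Re] A. H. Read, *A converse of Cauchy's theorem and applications to extremal problems*, Acta Math. 100 (1958).

[Ro] H. L. Royden, *The boundary values of analytic and harmonic functions*, Math. Z. 78 (1962).

[Ru] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[Sc] D. Scheinker, *Hilbert function spaces and the Nevanlinna–Pick problem on the polydisc*, J. Funct. Anal. 261 (2011).

[St] E. M. Stein, *Boundary Behavior of Holomorphic Functions of Several Complex Variables*, Princeton University Press, 1972.

[To] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.

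*Keywords*: Pick–Nevanlinna interpolation, inner functions, Carathéodory extremal functions, analytic discs, angular derivatives.

2020 Mathematics Subject Classification: Primary 32E30; Secondary 32A35, 32A40, 32F45, 32T15.
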